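\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\setlist{noitemsep,topsep=3pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\myparagraph}[1]{\par\medskip\noindent\textbf{\boldmath #1}}

\begin{document}

\begin{flushleft}
{\huge\bf Distributed Edge-Coloring with Few Colors\\ by Shifting the Palette\par}
\vspace{0.8cm}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Ghaffari, Kuhn, Maus, and Uitto
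[STOC'18] on deterministic edge-coloring in the \LOCAL{} model, in a stronger
form: $(1+\eps)\Delta$ colors suffice in $O(\eps^{-1}\log^8 n)$ rounds whenever
$\Delta\ge 6\eps^{-1}\log n$, and $\lfloor 3\Delta/2\rfloor$ colors suffice in
$O(\log^9 n)$ rounds for every $\Delta$. The main idea is a way to extend a
partial coloring to a new cluster in one step. We erase all colors below a
threshold that decreases linearly with the distance from the cluster, shift the
surviving colors up slightly, and color the erased edges with colors as small as
possible. The only result used without proof is the induction step of Vizing's
theorem.
\end{abstract}

\section{Introduction \& Related Work}

A graph of maximum degree $\Delta$ can be edge-colored greedily with $2\Delta-1$
colors, while Vizing's theorem~\cite{Viz64} says that $\Delta+1$ colors are
enough. Ghaffari, Kuhn, Maus, and Uitto~\cite{GKMU18} showed that fast
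deterministic distributed algorithms can come close to Vizing's bound. The purpose
of this paper is to give an elementary proof of their result.

\subsection{Background}

\myparagraph{\LOCAL{} Model.}
The input is a simple graph $G=(V,E)$ with $n\ge2$ nodes and maximum degree at
most $\Delta$. Its nodes have distinct identifiers of $b=O(\log n)$ bits, and they
know $n$, $\Delta$, and $b$. In one round, every node performs an arbitrary
computation and exchanges messages of arbitrary size with its
neighbors~\cite{Lin92}. All logarithms are binary.

\myparagraph{The Theorem and Its Original Proof:}
The main theorem of~\cite{GKMU18} provides a constant $c$ and two deterministic
algorithms. The first uses $(1+\eps)\Delta$ colors and
$O(\eps^{-9}\log^{O(1)}n)$ rounds, provided that
$\Delta\ge c\,\eps^{-1}\log(\eps^{-1})\log n$. The second uses $3\Delta/2$ colors
and $O(\Delta^9\log^{O(1)}n)$ rounds, for any $\Delta$.

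The first algorithm reduces the degree by recursive splitting and then builds the
color classes one by one. Each class is merged from many approximate weighted
matchings, which in turn come from hypergraph matchings. The analysis tracks the
degree distribution of the uncolored graph over a schedule of error parameters.
The second algorithm repeatedly removes a $3$-edge-colorable subgraph, which it
assembles from five matchings and colors with a distributed version of Brooks'
theorem.

\subsection{Our Contributions}

We prove the following statement.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, there are deterministic \LOCAL{} algorithms that
edge-color any $n$-node graph of maximum degree at most $\Delta$ with at most
\begin{enumerate}[label=(\alph*)]
\item $(1+\eps)\Delta$ colors in $O(\eps^{-1}\log^8 n)$ rounds, if
      $\Delta\ge 6\eps^{-1}\log n$;
\item $\lfloor 3\Delta/2\rfloor$ colors in
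      $O(\min\{\Delta,\log n\}\cdot\log^8 n)$ rounds, for all $\Delta$.
\end{enumerate}
\end{theorem}

This contains both parts of the theorem of~\cite{GKMU18}, with $c=6$. Indeed, for
$\eps\le1/2$ their condition on $\Delta$ implies the one in~(a), and for
$\eps>1/2$ part~(b) gives $(1+\eps)\Delta$ colors in polylogarithmic time with no
condition on $\Delta$. Our argument also covers their corollary on
$\Delta+O(\log n\cdot\log(2+\Delta/\log n))$ colors.

\begin{corollary}\label{cor:additive}
An edge-coloring with at most $\Delta+3\log n+3$ colors can be computed
deterministically in $O((\Delta+\log n)\log^7 n)$ rounds.
\end{corollary}

Our contribution is the simplicity of the proof. It needs no matching algorithm,
degree splitting, probabilistic estimate, derandomization, or multi-step Vizing
chain. Its one distributed tool is network decomposition~\cite{RG20}, whose short
proof we include in Section~\ref{sec:nd}. We make full use of the large messages
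and free local computation that the model allows.

\subsection{Our Method in a Nutshell}

A network decomposition divides the nodes into $O(\log n)$ classes, each made of
small-diameter clusters that are far apart. For part~(a), it is therefore enough
to extend a partial coloring to one more class at the price of
$O(\eps\Delta/\log n)$ new colors.

Suppose that the current colors are $1,\dots,q$. Around the class we place a
\emph{ramp}: a function $h$ that equals $q$ on the class and drops by $s$ with
every hop. Each node $v$ erases its colors up to $h(v)$. The erased edges and the
new edges together have degree at most about $h(v)$ near $v$, so Vizing's argument
colors them with colors at most $h(v)+3s$ at $v$. All surviving colors at $v$
exceed $h(v)$. Thus, adding $3s$ to every surviving color in the graph removes all
conflicts, and this takes no communication. The ramp has width $q/s$. For
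$s\approx\eps\Delta/\log n$ this is $O(\eps^{-1}\log n)$, however large $\Delta$
is, which is why no degree splitting is needed.

For part~(b), we keep the plan of~\cite{GKMU18}, which is to spend three colors in
order to lower the maximum degree by two. We replace the five matchings by one
alternating-path search, and Brooks' theorem by the fact that an even cycle can be
colored from lists of size two.

\subsection{Other Related Work}

\myparagraph{Gluing Edge-Colorings:}
The work closest to part~(a) comes from computable and descriptive combinatorics.
Building on Kierstead~\cite{Kie81} and on Bowen and Weilacher~\cite{BW23}, Qian
and Weilacher~\cite{QW22} edge-color a graph, given classes of clusters at mutual
distance $\Omega(\Delta)$, with one extra color per class. The principle of paying
a few colors per class is due to these papers. The construction in~\cite{QW22}
removes one color at a time, each with its own separating spheres and correcting
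matchings, and it uses Vizing's adjacency lemma to show that the chromatic index
drops each time. Run on a network decomposition, it should also yield
Corollary~\ref{cor:additive}, so we claim no novelty for that bound. The ramp
treats all colors at once, and its adjustable slope removes the factor $\Delta$
from the running time.

\myparagraph{Local Palettes:}
Christiansen~\cite{Chr23} proved that every graph has an edge-coloring in which
each edge $uv$ has color at most $\max\{d(u),d(v)\}+1$. The second half of our
proof of Lemma~\ref{lem:ramp} establishes a weak form of this theorem, for which a
short extremal argument suffices. Chang and Dolatabadi~\cite{CD26} apply theorems
on local lists cluster by cluster, without recoloring, and obtain list
edge-colorings with lists of size $(3/2+\eps)\Delta$.

\myparagraph{Later Distributed Algorithms:}
Several algorithms are faster than ours or use fewer colors. In
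$\poly(\Delta,\log n)$ rounds, Su and Vu~\cite{SV19} reach
$\Delta+O(\log n/\log\log n)$ colors deterministically, by truncating Vizing
chains and analyzing a balls-into-bins game. Bernshteyn~\cite{Ber22} reaches
$\Delta+1$ colors using multi-step Vizing chains; see
also~\cite{Chr23,BD25,BNN26}. For constant $\eps$, Blikstad, Maus, and
de~Vos~\cite{BMV26} adapt an online algorithm to get
$(1+\eps)\Delta+O(\sqrt{\log n})$ colors in polylogarithmic time. Brandt et
al.~\cite{BMNSU25} obtain $3\Delta/2$ colors in $O(\Delta^2\log n)$ rounds from a
distributed version of Hall's theorem.

\section{Distributed Edge-Coloring through Palette Shifts}\label{sec:ramp}

\myparagraph{Notation and a Subroutine.}
Colors are positive integers, and all colorings, including partial ones, are
proper. We identify a set $F$ of edges with the graph it forms, and $d_F(v)$ is
the degree of $v$ in it. Unless stated otherwise, distances and diameters are
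measured in $G$. Throughout, let
\[
  k:=\lfloor\log n\rfloor+1,\qquad\text{so that}\qquad 2^k>n
  \quad\text{and}\quad k\le 2\log n .
\]

\begin{lemma}[Network Decomposition~\cite{RG20}]\label{lem:nd}
For every integer $r\ge1$, one can deterministically partition $V$ into classes
$U_1,\dots,U_k$, and each class into clusters, in $O(r\log^7 n)$ rounds, such that
every cluster has diameter $O(r\log^3 n)$ and distinct clusters of the same class
are at distance more than $r$.
\end{lemma}

\myparagraph{Algorithm Outline.}
We go through the classes in order and color the edges incident to each of them.
The next lemma, proved in Section~\ref{sec:rampproof}, says which edges to erase
and how they can be recolored.

\begin{lemma}[The Ramp Lemma]\label{lem:ramp}
Let $q\ge\Delta$ and $s\ge1$ be integers, let $\varphi$ be a partial edge-coloring
of $G$, and let $U\subseteq V$. Define
\[
  h(v):=\max\{0,\;q-s\cdot\dist(v,U)\}.
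\]
Let $H$ consist of all edges with an endpoint in $U$, together with all colored
edges $e$ that have an endpoint $v$ with $\varphi(e)\le h(v)$. Then $H$ has an
edge-coloring $\psi$ such that
\begin{equation}\label{eq:ramp}
  \psi(e)\le h(v)+3s\qquad\text{for every $e\in H$ and both endpoints $v$ of $e$.}
\end{equation}
\end{lemma}

We first turn this lemma into an algorithm.

\begin{lemma}\label{lem:tradeoff}
For every integer $s\ge1$, a $(\Delta+3sk)$-edge-coloring can be computed
deterministically in $O((\Delta/s+\log n)\log^7 n)$ rounds.
\end{lemma}

\myparagraph{Algorithm:}
Set $\rho:=\lceil\Delta/s\rceil+3k$ and apply Lemma~\ref{lem:nd} with
$r=2\rho+1$. Starting from the empty coloring, run the following phase for
$i=1,\dots,k$.
\begin{enumerate}
\item Define $h$ and $H$ as in Lemma~\ref{lem:ramp}, for the current coloring,
      $U=U_i$, and $q=\Delta+3s(i-1)$.
\item Add $3s$ to the color of every colored edge outside $H$.
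\item Give each connected component of $H$ a new coloring that
      satisfies~\eqref{eq:ramp}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}]
Step~3 is possible by Lemma~\ref{lem:ramp}. Consider a node $v$ at the end of a
phase. Its edges in $H$ have distinct colors that are at most $h(v)+3s$. Its other
colored edges had distinct colors above $h(v)$, so they now have distinct colors
above $h(v)+3s$. Hence the coloring stays proper. If all colors were at most $q$
before the phase, they are at most $q+3s$ after it. Phase~$i$ colors all edges
incident to $U_i$ and leaves no previously colored edge uncolored. So we end with
a $(\Delta+3sk)$-edge-coloring of $G$.

As $q/s\le\rho$, a node with $h(v)>0$ is at distance less than $\rho$ from $U_i$.
Thus, step~1 takes $O(\rho)$ rounds. Every edge of $H$ has an endpoint with $h>0$,
so $H$ lies within distance $\rho$ of $U_i$. The $\rho$-neighborhoods of the
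clusters of $U_i$ are pairwise disjoint and non-adjacent, so each component of $H$
lies in one of them. The component can therefore be collected at one node and
colored there in $O(\rho\log^3 n)$ rounds. The decomposition and the $k$ phases
take $O(\rho\log^7 n)$ rounds in total.
\end{proof}

\subsection{Proof of The Ramp Lemma}\label{sec:rampproof}

We use the induction step of the textbook proof of Vizing's theorem, in the
following special case of \cite[Lemma~17.3]{BM08}. It is a purely existential
statement, with no control over which edges are recolored.

\begin{lemma}[Vizing]\label{lem:vizing}
Let $e$ be an edge at a node $v$ of a simple graph $J$, and suppose that $v$ and
all its neighbors have degree less than $j$ in $J$. If $J-e$ is
$j$-edge-colorable, then so is $J$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ramp}]
The values of $h$ at adjacent nodes differ by at most $s$. We claim that
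\begin{equation}\label{eq:degree}
  d_H(w)\le h(w)+s\qquad\text{for every node $w$.}
\end{equation}
If $\dist(w,U)\le1$, this holds because $h(w)+s\ge q\ge\Delta$. Otherwise, no edge
at $w$ has an endpoint in $U$. Then the edges of $H$ at $w$ have distinct
$\varphi$-colors, each at most $h(w)+s$, and~\eqref{eq:degree} holds again.

Let $N:=|H|+1$, and let $\psi$ be an edge-coloring of $H$ that minimizes the cost
$\sum_{f\in H}N^{\psi(f)}$. Suppose that~\eqref{eq:ramp} fails for an edge $e$ and
its endpoint $v$, that is, $\psi(e)=j+1$ with $j\ge h(v)+3s$. Let $J$ consist of
$e$ and all edges $f\in H$ with $\psi(f)\le j$. By~\eqref{eq:degree}, the node $v$
and all its neighbors have degree at most $h(v)+2s<j$ in $J$. So by
Lemma~\ref{lem:vizing}, we can recolor $J$ with the colors $1,\dots,j$. The
coloring of $H$ stays proper, as its other edges have colors above $j$. The cost
of $J$ was at least $N^{j+1}$ and is now at most $|H|\cdot N^j<N^{j+1}$. This
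contradicts the choice of $\psi$.
\end{proof}

\subsection{Choosing the Slope}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:additive}]
For part~(a), apply Lemma~\ref{lem:tradeoff} with
$s:=\lfloor\eps\Delta/(3k)\rfloor$. Since $\eps\Delta\ge6\log n\ge3k$, we have
$s\ge1$, and hence $s\ge\eps\Delta/(6k)$. We use $\Delta+3sk\le(1+\eps)\Delta$
colors, and $\Delta/s\le6k/\eps$ gives the running time. For part~(b), use
part~(a) with $\eps=1/2$ if $\Delta\ge12\log n$, and Lemma~\ref{lem:threehalves}
below otherwise. The corollary is the case $s=1$ of Lemma~\ref{lem:tradeoff}.
\end{proof}

\section{\texorpdfstring{\boldmath Distributed $3\Delta/2$-Edge-Coloring through
Local Repairs}{Distributed 3 Delta/2-Edge-Coloring through Local Repairs}}

As in~\cite{GKMU18}, call a graph a \emph{$(3)$-graph} if its degrees are at
most~$3$ and its nodes of degree~$3$ are pairwise non-adjacent. We find a
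$(3)$-graph whose removal lowers the degree bound by two, color it with three
colors, and repeat.

We describe both tasks sequentially. A \emph{sweep} visits every node once, in an
arbitrary order, and during the visit of $v$ it reads and changes data only within
distance $\rho=O(\log n)$ of $v$. A sweep can also visit the edges, by handling
each edge at its endpoint of smaller identifier. The following simulation is
standard~\cite{GKM17}.

\begin{lemma}\label{lem:sweep}
A sweep can be executed deterministically in $O(\log^8 n)$ rounds.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:nd} with $r=2\rho+1$ and process the classes in order. Each
cluster of the current class collects its $\rho$-neighborhood, visits its own
nodes one by one, and writes back the result. These neighborhoods are disjoint and
non-adjacent, so the outcome is that of a sequential execution.
\end{proof}

The next lemma builds the subgraph. It combines the classical alternating-path
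method for degree-constrained subgraphs~\cite{HHKL90} with a growth argument of
the kind used in~\cite{GS17,GKMU18}.

\begin{lemma}\label{lem:augment}
Let $\Delta\ge3$, and let $E$ be partitioned into sets $F$ and $R$ with $d_F\le3$
at every node. Call a node $v$ \emph{heavy} if $d_R(v)\ge\Delta-1$. If $v$ is
heavy, then by moving edges within distance $O(\log n)$ of $v$ between $F$ and
$R$, we can decrease $d_R(v)$ while keeping $d_F\le3$ and creating no new heavy
node.
\end{lemma}
\begin{proof}
Let $A:=\{x: d_R(x)\ge\Delta-2\}$ and $B:=\{y: d_F(y)=3\}$. Then $d_F\le2$ on $A$
and $d_R\le\Delta-3$ on $B$. In particular, $A$ and $B$ are disjoint. Starting
from $A_0:=\{v\}\subseteq A$, let $B_i$ be the set of $R$-neighbors of $A_i$, and
let $A_{i+1}$ be the set of $F$-neighbors of $B_i$. As long as
$A_i,A_{i+1}\subseteq A$ and $B_i\subseteq B$, counting edges gives
\[
  (\Delta-2)|A_i|\le(\Delta-3)|B_i|\qquad\text{and}\qquad 3|B_i|\le2|A_{i+1}|,
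\]
and therefore $|A_{i+1}|\ge\frac32|A_i|$. So one of these inclusions fails within
$O(\log n)$ steps.

Hence there is a walk $v=v_0,v_1,\dots,v_\ell$ of length $1\le\ell=O(\log n)$ with
the following properties. Its edges lie alternately in $R$ and $F$, starting with
$R$. The nodes $v_0,\dots,v_{\ell-1}$ lie alternately in $A$ and $B$. Finally,
$v_\ell\notin B$ if $\ell$ is odd, and $v_\ell\notin A$ if $\ell$ is even. Take a
shortest such walk. The nodes $v_0,\dots,v_{\ell-1}$ are distinct, since a
repetition would occur at positions of equal parity and could be cut out. The last
edge is the only one that does not join $A$ to $B$. So no edge is repeated.

Exchange $R$ and $F$ along the walk. This changes degrees only at $v$ and
$v_\ell$. At $v$, which is in $A$ and so can equal $v_\ell$ only for odd $\ell$,
the degree $d_R$ drops by one or two. As $d_F(v)$ was at most~$1$, it is now at
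most~$3$. Now let $v_\ell\ne v$. If $\ell$ is odd, then $d_F(v_\ell)$ was at
most~$2$ and grows by one. If $\ell$ is even, then $d_R(v_\ell)$ was at most
$\Delta-3$ and grows by one, so $v_\ell$ does not become heavy.
\end{proof}

Coloring a $(3)$-graph is a special case of the local Brooks theorem
of~\cite{PS95}. In this case, the approach through degree-choosable
subgraphs~\cite{ERT79,GHKM18} takes only a few lines.

\begin{lemma}\label{lem:three}
Let $e$ be an edge of a $(3)$-graph $F$. Any $3$-edge-coloring of $F-e$ can be
turned into a $3$-edge-coloring of $F$ by changes within distance $O(\log n)$ of
$e$.
\end{lemma}
\begin{proof}
We work inside $F$, where each edge is adjacent to at most three others. Consider
the edges scanned by a breadth-first search of depth $2k$ from an endpoint of $e$.
We claim that they contain a set $Z$ that is either a single edge adjacent to at
most two others, or an even cycle. If there is no such single edge, then every
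scanned edge joins a node of degree~$2$ to a node of degree~$3$, so every cycle of
scanned edges is even. If there were no cycle, the levels of the search would at
least double in size every two steps, which is impossible as $2^k>n$.

Let $e=e_0,e_1,\dots,e_m$ be a shortest sequence of consecutively adjacent edges
with $e_m\in Z$. Uncolor these edges and $Z$. Then color $e_0,\dots,e_{m-1}$
greedily in this order, which is possible because each is still adjacent to an
uncolored edge. If $Z$ is a single edge, color it greedily too. Otherwise, every
edge of the cycle $Z$ is adjacent to at most one edge outside $Z$, so we can give
it a list of two free colors. If all lists are equal, alternate the two colors. If
not, there are consecutive edges $f,g$ of $Z$ and a color in the list of $f$ that
is not in the list of $g$. Give this color to $f$ and continue greedily around the
cycle, ending with $g$.
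\end{proof}

\begin{lemma}\label{lem:threehalves}
A $\lfloor3\Delta/2\rfloor$-edge-coloring can be computed deterministically in
$O(\Delta\log^8 n)$ rounds.
\end{lemma}

\myparagraph{Algorithm:}
If $\Delta\le1$, give all edges the same color. If $\Delta=2$, run only step~3
below, with $F=E$. If $\Delta\ge3$, start with $F=\emptyset$ and $R=E$, and run
three sweeps.
\begin{enumerate}
\item At each node $v$, apply Lemma~\ref{lem:augment} until $v$ is not heavy,
      that is, at most twice.
\item At each edge of $F$, move the edge to $R$ if both endpoints currently have
      $d_F=3$.
\item At each edge $e$ of $F$, apply Lemma~\ref{lem:three} to the graph formed by
      $e$ and the edges of $F$ colored so far.
\end{enumerate}
Then recurse on $(V,R)$, with the degree bound $\Delta-2$ and new colors.

\begin{proof}[Proof of Lemma~\ref{lem:threehalves}]
After step~1, no node is heavy. Step~2 preserves this, because the endpoints of a
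moved edge still have two edges in $F$. Thus $R$ has maximum degree at most
$\Delta-2$. After step~2, $F$ and all its subgraphs are $(3)$-graphs, so step~3
colors $F$ with three colors. By induction, we use at most
$3+\lfloor3(\Delta-2)/2\rfloor=\lfloor3\Delta/2\rfloor$ colors. There are
$O(\Delta)$ sweeps, and Lemma~\ref{lem:sweep} gives the running time.
\end{proof}

\section{Network Decomposition}\label{sec:nd}

For completeness, we prove Lemma~\ref{lem:nd}. Both the algorithm and its analysis
are due to Rozho\v{n} and Ghaffari~\cite{RG20}.

It suffices to treat $r=1$, since a round on the power graph $G^r$ can be
simulated by $r$ rounds on $G$. Given $S\subseteq V$, we show how to put at least
half of $S$ into pairwise non-adjacent clusters of diameter $O(\log^3 n)$ in
$O(\log^6 n)$ rounds. These clusters form one class. Doing this $k$ times, with
$S$ the set of nodes not yet clustered, exhausts $V$.

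\myparagraph{Algorithm:}
Initially, the nodes of $S$ are \emph{alive} and labeled with their identifiers. A
cluster is a nonempty set consisting of all live nodes with a given label. In
phase $i=1,\dots,b$, a live node or cluster is \emph{blue} if bit $i$ of its label
is $0$, and \emph{red} otherwise. A phase has $t:=2bk$ steps. In each step, every
red node with a blue neighbor applies to the cluster of one such neighbor. A blue
cluster $X$ with at least $|X|/(2b)$ applicants \emph{accepts}, and the applicants
adopt its label. Every other blue cluster \emph{rejects}, and its applicants, if
any, die.

\begin{proof}[Proof of Lemma~\ref{lem:nd}]
Fix a phase. Since $(1+\frac1{2b})^t\ge2^k>n$, every blue cluster $X$ rejects in
some step. After its first rejection, $X$ has no red neighbor, because each of
them applied somewhere and has died or turned blue. No node turns red during a
phase, so $X$ receives no further applications and stays unchanged until the phase
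ends. In particular, $X$ kills fewer than $|X|/(2b)$ nodes in the phase. As the
clusters are disjoint, at most $|S|/(2b)$ nodes die per phase, and at least half
of $S$ survives all phases.

After phase $i$, the labels of adjacent live nodes agree in their first $i$ bits.
For bit $i$, this holds because no blue cluster has a red neighbor. For the
earlier bits it holds by induction, as labels are only copied from live neighbors.
Hence the final clusters are pairwise non-adjacent.

A label travels at most one hop per step. So each cluster lies within distance
$bt=O(\log^3 n)$ of the node whose identifier is its label. That node, alive or
not, can make the decisions of the cluster in $O(bt)$ rounds per step. The total
is $O((bt)^2)=O(\log^6 n)$ rounds.
\end{proof}

\end{document}
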